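\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\POm}{\mathrm{P}\Omega}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spn}{sp}

\title{Rational classes and rational characters of finite classical groups}
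\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaur and Panja conjectured that a finite simple group of Lie type has as many rational irreducible characters as rational conjugacy classes. We show that this fails for $\PSp_6(7)$, and we determine exactly which simple groups of sufficiently large rank satisfy it. The difference between the two numbers is unbounded in both directions.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite group, with set of conjugacy classes $\Cl(H)$ and set of irreducible characters $\Irr(H)$. An element $k$ of $\Gamma=\widehat\Z^\times\cong\Gal(\Q^{\mathrm{ab}}/\Q)$ acts on $\Cl(H)$ by $c\mapsto c^k$ and on $\Irr(H)$ by $(k\chi)(g)=\chi(g^k)$. The fixed points of $\Gamma$ are the \emph{rational} classes and characters. By Brauer's permutation lemma, each single element of $\Gamma$ fixes equally many points in the two sets, so one may ask whether
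\begin{equation}\label{eqn:equality}
|\Irr(H)^\Gamma|=|\Cl(H)^\Gamma|.
\end{equation}
We write $\delta(H)$ for the left side of \eqref{eqn:equality} minus the right side.

The equality \eqref{eqn:equality} is the first test for the existence of a Galois-equivariant bijection between the rows and the columns of the character table. It does not hold for all finite groups, but it has been proved when
\begin{enumerate}
\item all Sylow subgroups of $H$ are abelian \cite{Bro71},
\item one side of \eqref{eqn:equality} is at most $2$ \cite{NT08},
\item $H$ is an alternating group \cite{BKS19},
\item $H=\PSL_2(q)$ \cite{KP25},
\item $H$ is a simple group whose character table is in the \textsc{Atlas}, other than the Tits group \cite{KP25}.
\end{enumerate}
The Tits group has $10$ rational irreducible characters and $12$ rational classes. Setting it aside, Kaur and Panja \cite[\S 1]{KP25} conjectured that \eqref{eqn:equality} holds for all finite simple groups of Lie type. Cases (4) and (5) are read off from explicit character tables, and so they reach only small ranks. We disprove the conjecture and decide it for every group of large rank.

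\begin{theorem}\label{thm:main}
Let $S$ be one of the simple groups $\PSL_n^\epsilon(q)$, $\PSp_{2n}(q)$, $\Omega_{2n+1}(q)$, $\POm^\epsilon_{2n}(q)$.
\begin{enumerate}
\item We have $\delta(S)=0$ in each of the following cases:
\begin{enumerate}
\item $q$ is even;
\item $S=\PSL^\epsilon_n(q)$ and $n_2\le(q-\epsilon)_2$;
\item $S=\POm^\epsilon_{2n}(q)$ and $q^n\equiv-\epsilon\pmod 4$.
\end{enumerate}
\item There is an absolute constant $n_0$ such that $\delta(S)\ne0$ in all other cases with $n\ge n_0$. In these cases $\delta(S)$ is positive for linear, unitary and symplectic groups and negative for orthogonal groups, and $\log|\delta(S)|$ lies between two absolute positive multiples of $\sqrt{n\log n}$.
\item The group $\PSp_6(7)$ has $70$ rational irreducible characters and $68$ rational classes.
\end{enumerate}
\end{theorem}

We do not compute $n_0$, and we do not treat the groups of exceptional type.

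The linear and unitary cases use the description of character fields due to Turull \cite{Tur01} and Schaeffer Fry--Vinroot \cite{SFV19}. Character fields of symplectic and special orthogonal groups are studied by Schaeffer Fry--Taylor \cite{SFT23}. For these groups we need an exact comparison with the classes, which is provided by our second theorem.

\begin{theorem}\label{thm:isomorphism}
Let $G$ be the group of $\F_q$-points of a symplectic group or of the identity component of an orthogonal group. Then $\Irr(G)$ and $\Cl(G)$ are isomorphic $\Gamma$-sets.
\end{theorem}

To prove Theorem~\ref{thm:isomorphism}, we match by induction the classes and characters which come from proper Levi subgroups. On what remains, $\Gamma$ acts through a group of order at most $2$, and there Brauer's lemma suffices. This is an equivariant form of the comparison of class numbers used by Lusztig in \cite{Lus77}.

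The failure of \eqref{eqn:equality} arises in passing from $G$ to its simple subquotient. For instance, let $G=\Sp_{2n}(q)$ with $q$ odd. Half of the rational classes of $G$ survive in $\PSp_{2n}(q)$, up to an error coming from classes $c$ with Galois orbit $\{c,-c\}$. Half of the rational characters survive too, up to an error $\frac12\sum\chi(-1)/\chi(1)$. For a cyclic subgroup of $\Gamma$ the two errors would be equal. For $\Gamma$ itself the second is much larger (Lemmas~\ref{lemma:main-term} and~\ref{lemma:error}), because its terms are governed by the values $\Phi_N(-1)$ of cyclotomic polynomials, and these are almost all equal to $1$.

\subsection{Notation}

The letter $q$ denotes a power of a prime $p$, and $\mu=\ol\F_q^\times$. If $q$ is odd, $\eta$ is the quadratic character of $\F_q^\times$. We write $n_2$ for the largest power of $2$ dividing $n$, and $\varphi$ for Euler's function. The sign $\epsilon=\pm1$ distinguishes linear from unitary groups, and split from nonsplit orthogonal groups. For an abelian group $T$, the kernel and image of the $m$th power map are $T[m]$ and $T^m$. The coefficient of $x^n$ in a series $f$ is $[x^n]f$, and
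\[
P(x)=\prod_{i\ge1}\frac1{1-x^i},\qquad \Theta(x)=\frac{P(x)^2}{P(x^2)}=\prod_{i\ge1}\frac{1+x^i}{1-x^i},\qquad \vartheta(x)=\sum_{j\in\Z}x^{j^2}.
\]
Comparing factors gives
\begin{equation}\label{eqn:pair}
P(x)P(-x)=P(x^2)\Theta(x^2).
\end{equation}

\section{Preliminaries on classes and characters}

We use Brauer's lemma in the following form.

\begin{lemma}\label{lemma:brauer}
Let $\tau$ be an automorphism of a finite group $H$, let $k\in\Gamma$, and let $z\in Z(H)$. The number of classes fixed by $g\mapsto z\tau(g)^k$ is $\sum\chi(z)/\chi(1)$, the sum being over those $\chi\in\Irr(H)$ with $(k\chi)\circ\tau=\chi$.
\end{lemma}

\begin{proof}
Both numbers are the trace of precomposition with this map on the space of class functions.
\end{proof}

A \emph{label} is a finitely supported function $\lambda$ from $\mu\setminus\{\pm1\}$ to partitions such that $\lambda(\zeta^{-1})=\lambda(\zeta)$. Its \emph{size} is $|\lambda|=\frac12\sum_\zeta|\lambda(\zeta)|$. It is a \emph{$q$-label} if also $\lambda(\zeta^q)=\lambda(\zeta)$. We put $(k\lambda)(\zeta^k)=\lambda(\zeta)$ for $k\in\Gamma$, and $\lambda^-(\zeta)=\lambda(-\zeta)$. A label is $\Gamma$-fixed exactly when $\lambda(\zeta)$ depends only on the order of $\zeta$, and it is then a $q$-label.

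By a \emph{space} we mean an $\F_q$-vector space $V$ with a nondegenerate symplectic or quadratic form, of even dimension if $q$ is even. Nothing is lost by the last condition, since $\SO_{2n+1}(q)\cong\Sp_{2n}(q)$ for even $q$. Let $\widetilde G(V)$ be the isometry group of $V$, and let $G(V)$ be the group of rational points of the identity component. Let $C(V)\subset\Cl(G(V))$ be the set of classes with no eigenvalue other than $\pm1$. Let $I(V)\subset\Irr(G(V))$ be the union of the Lusztig series $\cE(G(V),s)$ with $s^2=1$.

A \emph{splitting of exponent $e\in\{\pm1\}$} consists of a $q$-label $\lambda$ and a decomposition
\[
V\otimes\ol\F_q=(V_0\otimes\ol\F_q)\oplus\bigoplus_{\zeta\in\mu\setminus\{\pm1\}}V_\zeta
\]
with the following properties. The subspace $V_0\subset V$ is nondegenerate. Each $V_\zeta$ is totally singular of dimension $|\lambda(\zeta)|$ and is orthogonal to every summand except $V_{\zeta^{-1}}$. Frobenius carries $V_\zeta$ to $V_{\zeta^{q^e}}$. By the theorems of Lang and Witt, any $q$-label $\lambda$ and any space $V_0$ occur for a unique isometry class of $V$, and the splittings of $V$ with a given exponent and label form one $\widetilde G(V)$-orbit.

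The stabilizer of a splitting in $G(V)$ is a Levi subgroup $L=G(V_0)\times L_1$. Here $L_1$ is a product of general linear and unitary groups, one for each orbit of $\langle q,-1\rangle$ on the support of $\lambda$. The partitions $\lambda(\zeta)$ name a unipotent class $u_\lambda$ and a unipotent character $\rho_\lambda$ of $L_1$. If $e=1$, the scalars $\zeta$ define a central element $t$ of $L_1$. If $e=-1$, they define a central element of the dual group of $L_1$, and hence a linear character $\widehat t$ of $L_1$.\footnote{The exponent changes because duality inverts the permutation which Frobenius induces on the factors.}

\begin{lemma}\label{lemma:parameters}
Let $V$ be a space and let $G=G(V)$.
\begin{enumerate}
\item The $G$-orbits of pairs consisting of a splitting of exponent $1$ and a class $c_0\in C(V_0)$ are in bijection with $\Cl(G)$, via the class of $c_0\times tu_\lambda$.
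\item The $G$-orbits of pairs consisting of a splitting of exponent $-1$ and a character $\chi_0\in I(V_0)$ are in bijection with $\Irr(G)$, via $\pm R_L^G(\chi_0\otimes\widehat t\rho_\lambda)$.
\end{enumerate}
Both bijections commute with $\widetilde G(V)$ and with $\Gamma$. Here $k\in\Gamma$ renames $V_\zeta$ as $V_{\zeta^k}$, replaces $\lambda$ by $k\lambda$, and acts as usual on $c_0$ or $\chi_0$.
\end{lemma}

\begin{proof}
Part (1) is the decomposition into generalized eigenspaces. For (2), write a semisimple element of the dual group as $s=s_0s_1$, where $s_0$ and $s_1$ are its components on $\ker(s^2-1)$ and on the sum of the other eigenspaces. The centralizer of $s_1$ is a Levi subgroup $L^*$. Duality identifies the classes of such elements $s_1$ with the $G$-classes of pairs $(L,\widehat t)$ as above. Since $L^*$ contains the full centralizer of $s$, Lusztig's theorem \cite[Theorem 3.3.22]{GM20} says that $\pm R_L^G$ is a bijection $\cE(L,s)\to\cE(G,s)$. The set $\cE(L,s)$ consists of the characters $\chi_0\otimes\widehat t\rho_\lambda$ with $\chi_0\in\cE(G(V_0),s_0)$, which proves (2).

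For these groups $R_L^G$ does not depend on a choice of parabolic subgroup \cite{BM11}, so it commutes with isometries. It commutes with $\Gamma$ because Lefschetz numbers are integers. Finally, $u_\lambda$ and $\rho_\lambda$ are rational.
\end{proof}

We call $\lambda$ the label of the class or character, and $c_0$ or $\chi_0$ its \emph{core}.

Suppose for the moment that $q$ is odd. A member of $C(V)$ has the form $u_+\oplus(-u_-)$, with $u_\pm$ unipotent. We recall Wall's classification \cite{Wal63} of unipotent elements up to isometry. The invariants are the Jordan type and, for each block size $i$ which is even (symplectic case) or odd (orthogonal case), a nondegenerate quadratic form on the multiplicity space. The other block sizes have even multiplicity. Passing from $u$ to $u^k$ multiplies the form attached to $i$ by $k^{i-1}$.

\begin{lemma}\label{lemma:bijection}
Let $V$ be a space, with $q$ arbitrary, and put $\Delta=\Gamma\times\widetilde G(V)/G(V)$.
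\begin{enumerate}
\item The $\Delta$-sets $C(V)$ and $I(V)$ are isomorphic. The group $\Gamma$ acts on them through $k\mapsto\eta(k\bmod p)$ if $V$ is symplectic and $q$ is odd, and trivially otherwise.
\item There is a bijection $\Psi\colon\Cl(G(V))\to\Irr(G(V))$ with $\Psi(\gamma c)=\gamma^{-1}\Psi(c)$ for $\gamma\in\Delta$. It acts on cores by isomorphisms as in (1), and it preserves $\Gamma$-fixed labels.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\Gamma$ acts as stated on at least one of $C(V)$ and $I(V)$. If $q$ is even, then $I(V)$ consists of the unipotent characters, which are rational for classical groups \cite[Corollary 4.4.24]{GM20}. If $q$ is odd and $V$ is symplectic, the claim for $C(V)$ follows from Wall's classification.

Let $q$ be odd and $V$ orthogonal, and let $g$ represent a class in $C(V)$. By Wall's classification, $g$ and $g^k$ are conjugate in $\widetilde G(V)$. If $g$ has a Jordan block of odd size, then it commutes with an element of determinant $-1$, and we are done. Otherwise the centralizer of $g$ in the algebraic orthogonal group is connected. Now $g$ and $g^k$ are conjugate under the algebraic special orthogonal group, since a unipotent element of a connected reductive group is conjugate to its powers prime to $p$. So every isometry conjugating $g$ to $g^k$ has determinant $1$, and again we are done. Thus in all cases $\Delta$ acts on one of $C(V)$ and $I(V)$ through a group of order at most $2$.

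We now argue by induction on $\dim V$. Choose an element $\zeta_N\in\mu$ of each possible order $N$, and define a permutation $\iota$ of $\mu$ by $\iota(\zeta_N^k)=\zeta_N^{1/k}$ for $k\in\Gamma$. Renaming each $\zeta$ as $\iota(\zeta)$ turns splittings of exponent $1$ into splittings of exponent $-1$. It inverts the action of $\Gamma$ and preserves $\Gamma$-fixed labels. For each isometry class of spaces $V_0$ of smaller dimension, choose an isomorphism as in (1). It commutes with $\widetilde G(V_0)$, so it transports unambiguously to every isometric space. By Lemma~\ref{lemma:parameters} we obtain a bijection
\[
\Cl(G(V))\setminus C(V)\longrightarrow\Irr(G(V))\setminus I(V)
\]
with the properties in (2).

By Lemma~\ref{lemma:brauer} with $z=1$, the remaining sets $C(V)$ and $I(V)$ have the same permutation character. They therefore have the same kernel, of index at most $2$ in $\Delta$. A set with an action of a group of order $2$ is determined by its character. This proves (1), and any isomorphism $C(V)\to I(V)$ completes the definition of $\Psi$.
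\end{proof}

Again let $q$ be odd. For orthogonal $V$, let $\spn\colon G(V)\to\{\pm1\}$ be the spinor norm. For $V$ of even dimension and $\chi\in\Irr(G(V))$, let $\omega(\chi)=\chi(-1)/\chi(1)$. For a $q$-label $\lambda$ put
\[
\sigma(\lambda)=\eta\Big(\prod_\zeta(1+\zeta)^{|\lambda(\zeta)|}\Big).
\]
Zassenhaus's formula \cite{Zas62} says that $\spn(g)=\eta(\det W)\,\eta(\det\frac{1+g}2|_{W^\perp})$, where $W$ is the generalized $(-1)$-eigenspace of $g$ and $\det W$ is its Gram determinant. We also use two standard facts about duality (see \cite[\S 2]{SFT23}): we have $\omega(\chi)=\spn(s)$ for $\chi\in\cE(G(V),s)$, and the linear character $\spn$ corresponds to the central element $-1$ of the dual group. It follows that
\begin{equation}\label{eqn:signs}
\spn(c)=\spn(c_0)\sigma(\lambda),\qquad \omega(\chi)=\omega(\chi_0)\sigma(\lambda),
\end{equation}
and that $-c$ and $\spn\cdot\chi$, when defined, have label $\lambda^-$. On each factor of $L_1$, the spinor norm is the quadratic character of the determinant.

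For an orthogonal space $V$ of even dimension, call a member of $C(V)$ or $I(V)$ \emph{split} if $V=0$ or if it is not fixed by $\widetilde G(V)$.

\begin{lemma}\label{lemma:split}
Let $q$ be odd. A split class has spinor norm $1$, and a split character $\chi$ has $\omega(\chi)=1$.
\end{lemma}

\begin{proof}
Assume $V\ne0$, and let $\tau\in\widetilde G(V)\setminus G(V)$. A class in $C(V)$ is split exactly when all its Jordan blocks have even size. Both generalized eigenspaces are then hyperbolic of dimension divisible by $4$, so the spinor norm is $1$. In particular there are no split classes or characters unless $V$ is hyperbolic of dimension $4j$. In that case the $\tau$-orbits of split classes are indexed by the pairs of partitions $(\pi,\pi')$ of total size $j$. By Lemma~\ref{lemma:bijection}, the number of these pairs is the dimension of the $(-1)$-eigenspace of $\tau$ on the span of $I(V)$.

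Given $(\pi,\pi')$, take a maximal torus $T\cong\prod_b\F_{q^{2b}}^\times$ of $G(V)$, with one factor for each part $b$ of $\pi$ or $\pi'$. Let $\theta$ be the character of $T$ which is trivial on the factors from $\pi$ and has order $2$ on those from $\pi'$. The type of $T$ has only positive cycles of even length, so $T$ and $\tau T\tau^{-1}$ are not conjugate in $G(V)$. By the orthogonality relations for Deligne--Lusztig characters, the functions $R_T^G(\theta)-\tau R_T^G(\theta)$ are nonzero and pairwise orthogonal. They therefore span the above eigenspace. They are invariant under translation by $-1$, because $-1$ is a square in each $\F_{q^{2b}}$. Hence so is $\chi-\tau\chi$ for every split $\chi$.
\end{proof}

We turn to the linear and unitary groups, with $q$ arbitrary. Let $Z=\mu[q-\epsilon]$, and let $T$ now denote the Sylow $2$-subgroup of $Z$. Let $\Lambda_n$ be the set of functions $\nu$ from $\mu$ to partitions with $\nu(\zeta^{\epsilon q})=\nu(\zeta)$ and $\sum|\nu(\zeta)|=n$. Put $\det\nu=\prod\zeta^{|\nu(\zeta)|}\in Z$. The group $\Gamma$ acts on $\Lambda_n$ as before, and $Z$ acts by translation. For $m$ dividing $\gcd(n,q-\epsilon)$, define
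\[
A_m=\{\nu\in\Lambda_{n/m}:\det\nu\in T[m]\,T^{n/m}\}/T,\qquad B_m=\{\nu\in\Lambda_{n/m}:\det\nu\in T^n\}/T^m.
\]

\begin{lemma}\label{lemma:linear}
Let $S=\PSL_n^\epsilon(q)$ be simple. There are integers $v(m)$ such that
\[
\delta(S)=\sum_{m\mid\gcd(n,q-\epsilon)}v(m)\big(|B_m^\Gamma|-|A_m^\Gamma|\big).
\]
If $n_2>|T|$, then $v(m)=\varphi(m)$.
\end{lemma}

\begin{proof}
Let $G=\GL_n^\epsilon(q)$. Both $\Cl(G)$ and $\Irr(G)$ are indexed $\Gamma$-equivariantly by $\Lambda_n$. On characters, translation by $Z$ is multiplication by linear characters, and $\det\nu$ records the central character. Thus the set
\[
X=\{\nu\in\Lambda_n:\det\nu\in Z^n\}/Z
\]
indexes the $G$-orbits on $\Cl(S)$ and also the $G$-orbits on $\Irr(S)$. For $\nu\in X$, let $d(\nu)$ be the greatest common divisor of $q-\epsilon$ and all parts of all $\nu(\zeta)$. Let $d'(\nu)$ be the order of the stabilizer of $\nu$ in $Z$. For $d\mid n$, put $w(d)=0$ if $q$ is an odd nonsquare, $d$ is even and $n/d$ is odd. Put $w(d)=d$ otherwise.

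By Clifford theory, the orbit of characters indexed by $\nu$ has $d'(\nu)$ members. By \cite{Tur01} and \cite{SFV19}, each member has the same field of values as their sum, unless $w(d'(\nu))=0$. In that case one must adjoin $\sqrt{(-1)^{(p-1)/2}p}$. Hence $|\Irr(S)^\Gamma|=\sum_{\nu\in X^\Gamma}w(d'(\nu))$.

Next let $g\in G$ represent $\nu\in X^\Gamma$, with unipotent part $u$, and put $d=d(\nu)$. The determinant maps both $C_G(g)$ and $C_G(u)$ onto $Z^d$. The stabilizer of the coset $gZ$ lies between these two groups, so the orbit consists of $d$ classes of $S$. These are fixed by $k\in\Gamma$ if and only if $\det h\in Z^d$, where $h\in G$ is any element with $huh^{-1}=u^k$.

We may choose $h$ block by block, the Jordan blocks being mutually orthogonal in the unitary case. On a block of size $i$, the eigenvalues of $h$ on the invariant flag are $y,yk,\dots,yk^{i-1}$ for some $y\in\mu$. Here $y^{q-1}=1$ if $\epsilon=1$, and $y^{q+1}=k^{1-i}$ if $\epsilon=-1$. In both cases this block contributes $k^{(q-1)i(i-1)/2d}$ to $(\det h)^{(q-\epsilon)/d}$. The product over all blocks is $1$ for odd $d$ and $\eta(k)^{n/d}$ for even $d$. Hence $|\Cl(S)^\Gamma|=\sum_{\nu\in X^\Gamma}w(d(\nu))$.

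Define $v$ by $w(d)=\sum_{m\mid d}v(m)$. If $n_2>|T|$, then $w(d)=d$ for all $d\mid\gcd(n,q-\epsilon)$, so $v=\varphi$. It remains to count the $\nu\in X^\Gamma$ with $m\mid d(\nu)$, and those with $m\mid d'(\nu)$. In the first case we divide all parts by $m$ to get $\nu'$. In the second we write $\nu(\zeta)=\nu'((-1)^{m-1}\zeta^m)$. This identifies the two subsets of $X$, as $\Gamma$-sets, with
\[
\{\nu'\in\Lambda_{n/m}:\det\nu'\in Z[m]\,Z^{n/m}\}/Z\qquad\text{and}\qquad\{\nu'\in\Lambda_{n/m}:\det\nu'\in Z^n\}/Z^m.
\]

Finally, let $K\subset Z$ be a subgroup. A $\Gamma$-stable fiber of $\Lambda_{n/m}/(K\cap T)\to\Lambda_{n/m}/K$ is a torsor under a group of odd order which is inverted by $-1\in\Gamma$. It has a unique point fixed by $-1$, and this point is fixed by the abelian group $\Gamma$. The determinant of any representative of this point has square in $T$, so it lies in $T$. We may thus replace $Z$ by $T$ when counting fixed points.
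\end{proof}

\section{Generating series}

In this section $q$ is odd. The generating series of the $\Gamma$-fixed labels, counted without and with the sign $\sigma$, are
\[
Y(x)=\prod_{N\ge3,\ p\nmid N}P(x^{\varphi(N)/2}),\qquad Y_\sigma(x)=\prod_{N\ge3,\ p\nmid N}P\big(\eta(\Phi_N(-1))\,x^{\varphi(N)/2}\big).
\]
Recall that for $N\geq 3$ we have $\Phi_N(-1)=\ell$ if $N$ is twice a power of a prime $\ell$, and $\Phi_N(-1)=1$ otherwise. We put $Y^+(x)=P(x)P(x^2)Y_\sigma(x)$. Whenever they make sense, we consider the sums
\[
\alpha(V)=\sum_{\chi\in\Irr(G(V))^\Gamma}\omega(\chi),\qquad\beta(V)=\sum_{c\in\Cl(G(V))^\Gamma}\spn(c).
\]

\begin{lemma}\label{lemma:signed}
Let $n\ge1$.
\begin{enumerate}
\item If $V$ is symplectic of dimension $2n$, then $\alpha(V)=[x^n]\,P(x)P(x^2)P(x^4)^{-2}\,Y^+(x)$.
\item If $V$ is orthogonal of dimension $2n+1$, then $\beta(V)=[x^n]\,P(x)\big(\sum_{j\ge0}x^{2j(j+1)}\big)Y^+(x)$.
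\item If $V$ is orthogonal of dimension $2n$ and $\det V$ is a square, then
\[
\beta(V)-\alpha(V)=[x^n]\,P(x)\big(\vartheta(x^2)-\vartheta(x^4)\big)Y^+(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an identity between sums over all $q$-labels:
\begin{equation}\label{eqn:ratio}
\sum_{\lambda=\lambda^-}x^{|\lambda|}=\Theta(x)\sum_\lambda\sigma(\lambda)x^{|\lambda|}.
\end{equation}
A $q$-label amounts to a sequence of monic polynomials $h_1,h_2,\ldots\in\F_q[y]$, almost all equal to $1$, with $h_i(\pm2)\ne0$. The multiplicity of $\zeta+\zeta^{-1}$ as a root of $h_i$ is the number of parts of $\lambda(\zeta)$ equal to $i$. In these terms $|\lambda|=\sum i\deg h_i$ and $\sigma(\lambda)=\prod\eta((-1)^{\deg h_i}h_i(-2))^i$.

Counted by degree, the monic $h$ with $h(\pm2)\neq0$ have series $z(x)=(1-x)^2/(1-qx)$. Counted with the weight $\eta((-1)^{\deg h}h(-2))$, they have series $1-x$. Indeed the weighted series of all monic polynomials is $1$, and the factor $y-2$ has weight $1$. Those $h$ whose roots are stable under negation have the form $g(y^2)$ or $yg(y^2)$ with $g(4)\ne0$, so their series is $z(x^2)/(1-x)$. The two sums in \eqref{eqn:ratio} are therefore
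\[
P(x)\prod_{i\ge1}z(x^{2i})\qquad\text{and}\qquad\prod_{i\text{ odd}}(1-x^i)\prod_{i\ge1}z(x^{2i}),
\]
and their ratio is $\Theta(x)$.

We next record the series of unipotent classes given by Wall's classification. For symplectic groups, graded by half the dimension, the series is
\[
U(x)=\prod_{j\ge1}\frac{1+x^j}{1-x^j}\prod_{i\text{ odd}}\frac1{1-x^i}=\frac{P(x)^3}{P(x^2)^2}.
\]
For full orthogonal groups, graded by dimension and summed over all isometry classes of spaces, Jacobi's triple product identity gives
\[
P(y^4)\prod_{i\text{ odd}}\frac{1+y^i}{1-y^i}=P(y^2)^2\vartheta(y).
\]
With $x=y^2$, the even-dimensional spaces thus contribute $U_{\mathrm e}(x)=P(x)^2\vartheta(x^2)$. The series for the groups $\SO_{2n+1}(q)$, graded by $n$, is $U_{\mathrm o}(x)=P(x)^2\sum_{j\ge0}x^{2j(j+1)}$. If each even-dimensional space $W$ is weighted by $\eta(\det W)$, the classes with an odd block cancel in pairs, by changing the form attached to the smallest odd block size. What remains is $P(x^2)$.

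Part (2) now follows. By Lemma~\ref{lemma:bijection}(1), a rational class is given by a $\Gamma$-fixed label, a class $u_-$ on an even-dimensional space, and a class $u_+$ on the complementary odd-dimensional space. By \eqref{eqn:signs}, the series for $\beta$ is $U_{\mathrm o}(x)P(x^2)Y_\sigma(x)$.

For (1), let $J(x)$ be the series of rational cores $\chi_0$, weighted by $\omega(\chi_0)$. The series for $\alpha$ is $J(x)Y_\sigma(x)$. Choose $k\in\Z_p^\times\subset\Gamma$ which is a primitive root modulo $p$. It fixes every label, and by Lemma~\ref{lemma:bijection}(1) it fixes only the rational cores. A class satisfies $c^k=-c$ exactly when $\lambda=\lambda^-$ and $u_-=u_+^k$. So Lemma~\ref{lemma:brauer} gives
\[
J(x)\sum_\lambda\sigma(\lambda)x^{|\lambda|}=U(x^2)\sum_{\lambda=\lambda^-}x^{|\lambda|}.
\]
By \eqref{eqn:ratio} we get $J(x)=\Theta(x)U(x^2)$, which proves (1).

For (3), note that if $\det V$ is a nonsquare then $\spn(-1)=-1$. The involutions $\chi\mapsto\spn\cdot\chi$ and $c\mapsto-c$ then show that $\alpha(V)=\beta(V)=0$. We may therefore sum over both isometry classes of $V$.

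Let $J_C(x)$ and $J_I(x)$ be the series of $\widetilde G(V_0)$-orbits on $C(V_0)$ and on $I(V_0)$, weighted by $\spn$ and $\omega$ and summed over all even-dimensional $V_0$. We have
\[
J_C(x)=U_{\mathrm e}(x)P(x^2)=P(x)^2P(x^2)\vartheta(x^2).
\]
Apply Lemma~\ref{lemma:brauer} with $k=1$ and $z=-1$, and average over $\tau\in\widetilde G(V)$. We find that the sum of $\omega$ over the $\widetilde G(V)$-orbits on $\Irr(G(V))$ is the number of $\widetilde G(V)$-classes $c\subset G(V)$ with $c=-c$. These are the classes with $\lambda=\lambda^-$ and $u_+=u_-$. As above, \eqref{eqn:ratio} yields
\[
J_I(x)=\Theta(x)U_{\mathrm e}(x^2)=P(x)^2P(x^2)\vartheta(x^4).
\]

The bijection $\Psi$ matches the rational classes and characters with split core. By \eqref{eqn:signs} and Lemma~\ref{lemma:split}, their contributions to $\beta-\alpha$ cancel. The split cores also cancel in $J_C-J_I$. A class or character with nonsplit core is determined by its core and its label, and it is rational exactly when its label is $\Gamma$-fixed. Hence the series for $\beta-\alpha$ is $(J_C-J_I)Y_\sigma$.
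\end{proof}

To estimate these coefficients we use a special case of Kohlbecker's Tauberian theorem \cite{Koh58}. We include the standard proof because we need uniformity in $q$. Put $L(t)=t^{-1}\log(1/t)$.

\begin{lemma}\label{lemma:tauberian}
Let $f=\sum f_nx^n$ have nonnegative coefficients, and let $b>0$.
\begin{enumerate}
\item If $\log f(e^{-t})\le(b+o(1))L(t)$ as $t\to0^+$, then $\log(f_0+\dots+f_n)\le(1+o(1))\sqrt{2bn\log n}$.
\item If $\log f(e^{-t})\sim bL(t)$ and the $f_n$ are nondecreasing, then $\log f_n\sim\sqrt{2bn\log n}$.
\end{enumerate}
The conclusions hold uniformly in any family in which the hypotheses hold uniformly and $b$ stays in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $0\le\xi<\frac12$, and choose $t$ so that $nt=(1+2\xi)K$, where $K=bL(t)$. Then $\log(1/t)\sim\frac12\log n$, so $2K\sim\sqrt{2bn\log n/(1+2\xi)}$. For (1), take $\xi=0$ and use $f_0+\dots+f_n\le e^{nt}f(e^{-t})$.

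For (2), take $\xi>0$. In the sum $f(e^{-t})=\sum f_je^{-jt}$, the terms with $j>n$ and the terms with $jt<(1-2\xi)K$ contribute at most
\[
e^{-\xi(1+2\xi)K}f(e^{-(1-\xi)t})\qquad\text{and}\qquad e^{\xi(1-2\xi)K}f(e^{-(1+\xi)t})
\]
respectively. Both bounds are $o(f(e^{-t}))$, because $\frac1{1-\xi}-\xi(1+2\xi)<1$ and $\frac1{1+\xi}+\xi(1-2\xi)<1$. The other terms contribute at most $(n+1)f_ne^{-(1-2\xi)K}$. Thus $\log f_n\ge(2-2\xi+o(1))K$, and we let $\xi$ tend to $0$.
\end{proof}

Let $h(t)=\log P(e^{-t})=\sum_{j\ge1}1/(j(e^{jt}-1))$. The function $th(t)$ is decreasing, tends to $\pi^2/6$ at $0$, and decays exponentially at infinity. In particular $h(ct)\le h(t)/c$ for $c\ge1$. Put
\[
\Sigma(t)=\sum_{\gcd(m,2p)=1}h(t\varphi(m)).
\]
By a classical estimate of Landau, the sum of $1/\varphi(m)$ over the $m\le X$ prime to $2p$ is asymptotic to a positive multiple of $\log X$. For fixed small $\xi>0$, the terms of $\Sigma(t)$ with $m\le t^{-1+\xi}$ are asymptotic to $\pi^2/(6t\varphi(m))$. Every term is bounded by this expression, and the terms with $m>t^{-1-\xi}$ sum to $o(1)$. Hence
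\begin{equation}\label{eqn:sigma}
\Sigma(t)\sim aL(t)
\end{equation}
for some $a=a(p)>0$.

The same argument applies to the sum $\Sigma_0$ over all odd $m$. Since $\varphi(pm)\ge(p-1)\varphi(m)$, we have $(1-\frac1{p-1})\Sigma_0\le\Sigma\le\Sigma_0$. It follows that $a(p)$ stays in a compact subset of $(0,\infty)$ and that \eqref{eqn:sigma} is uniform in $p$. All estimates below are accordingly uniform in $q$.

\begin{lemma}\label{lemma:main-term}
Let $B(x)$ be a nonzero series, independent of $q$, such that $(1-x)B(x)$ has nonnegative coefficients and $\log B(e^{-t})=O(1/t)$. Then
\[
[x^n]\,B(x)Y^+(x)=\exp\big((\sqrt{12}+o(1))\sqrt{an\log n}\big).
\]
The same holds if $Y_\sigma$ is replaced by $Y$ in the definition of $Y^+$.
\end{lemma}

\begin{proof}
The last assertion is the first one for $q^2$ in place of $q$.

We claim that $Y^+$ has nonnegative coefficients. By \eqref{eqn:pair}, it is enough to pair each factor $P(-x^i)$ with its own factor $P(x^i)$. Pair $N=2\ell^j$ with $N=\ell^j$ for odd primes $\ell$. For $j\ge4$, pair $N=2^j$ with $N=3\cdot2^{j-1}$ if $p\ne3$, and with $N=5\cdot2^{j-2}$ if $p=3$. Pair $N=4$ and $N=8$ with the extra factors $P(x)$ and $P(x^2)$ of $Y^+$. This proves the claim, and so the coefficients of $BY^+$ are nonnegative and nondecreasing.

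Writing $N=2^jm$ with $m$ odd, we find
\begin{equation}\label{eqn:y-growth}
\log Y(e^{-t})=2\Sigma(t/2)+\sum_{j\ge0}\Sigma(2^jt)+O(1/t)\sim6aL(t).
\end{equation}
Here the bound $\Sigma(2^jt)\le2^{-j}\Sigma(t)$ allows us to apply \eqref{eqn:sigma} term by term. Since $|\log P(-y)|\le\log P(y)$ for $0\le y<1$, passing from $Y$ to $Y_\sigma$ changes the logarithm by at most $2\sum h(t\varphi(N)/2)$, where $N/2$ runs over the prime powers. This is $o(L(t))$, because the sum of $1/\varphi(N)$ over such $N\le X$ is $O(\log\log X)$. Now apply Lemma~\ref{lemma:tauberian}(2) with $b=6a$.
\end{proof}

Call a quantity \emph{$n$-negligible} if its absolute value is at most $\exp((3+o(1))\sqrt{an\log n})$. This property is preserved by multiplication by $e^{O(\sqrt n)}$. As $3<\sqrt{12}$, such a quantity is of smaller order than the coefficient in Lemma~\ref{lemma:main-term}.

\begin{lemma}\label{lemma:error}
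The following numbers are $n$-negligible:
\begin{enumerate}
\item the number of $\Gamma$-fixed labels of size at most $n/2$;
\item the number of labels $\lambda$ of size at most $n$ with $\Gamma\lambda=\{\lambda,\lambda^-\}$, where $\lambda=\lambda^-$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eqn:y-growth} and Lemma~\ref{lemma:tauberian}(1), since $\sqrt6<3$.

A label as in (2) is constant on the orbits of the twisted action $\zeta\mapsto\kappa(k)\zeta^k$ of $\Gamma$, for some nontrivial quadratic character $\kappa$ with $\kappa(-1)=1$. If $\lambda=\lambda^-$, any such $\kappa$ will do. Otherwise $\kappa$ is given by the action of $\Gamma$ on $\{\lambda,\lambda^-\}$. Fix $\kappa$, and let $f\ge5$ be its conductor.

For $M\ge2$ prime to $p$, let $R_M$ be the set of $\zeta\in\mu$ whose square has order $M$. The twisted action is transitive on $R_M/\{\pm1\}$. So $R_M$ is either one orbit of size $2\varphi(M)$ or two orbits of size $\varphi(M)$. There are two orbits exactly when $\kappa(k)=\zeta^{k-1}$ for all $k\equiv1\pmod M$ and $\zeta\in R_M$. For odd $M$ this means that $f\mid M$. For even $M$ it means that $f\mid2M$ and $f\nmid M$. Therefore
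\begin{equation}\label{eqn:two-orbits}
R_M\text{ has two orbits}\iff M=dm\text{ with $m$ odd},\qquad\text{where }d=f/\gcd(f,2).
\end{equation}

As $d\ge3$, we have $\varphi(dm)\ge2\varphi(m)$. The series $E_\kappa$ of labels invariant under the twisted action is the product of $P(x^{\varphi(M)})$ over all $M$ and of $\Theta(x^{\varphi(M)/2})$ over the $M$ in \eqref{eqn:two-orbits}. Hence
\begin{align*}
\log E_\kappa(e^{-t})&\le\sum_{p\nmid M}h(t\varphi(M))+\sum_{\gcd(m,2p)=1}\log\Theta(e^{-t\varphi(m)})\\
&\le3\Sigma(t)+\big(2\Sigma(t)-\Sigma(2t)\big)=\big(\tfrac92+o(1)\big)aL(t),
\end{align*}
uniformly in $\kappa$. By Lemma~\ref{lemma:tauberian}(1), each $\kappa$ contributes an $n$-negligible number of labels.

Finally, if $\lambda\ne\lambda^-$ then the support of $\lambda$ meets some $R_M$ with two orbits. Then $\varphi(M)\le2n$, so $f\le2M=O(n^2)$. Thus only $O(n^2)$ characters $\kappa$ are needed.
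\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:isomorphism}]
The bijection $\Psi$ of Lemma~\ref{lemma:bijection} carries each $\Gamma$-orbit to a $\Gamma$-orbit with the same stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For even $q$, the simple symplectic and orthogonal groups have the form $G(V)$, so Theorem~\ref{thm:isomorphism} applies. In case (c) the determinant of $V$ is a nonsquare. Then $G(V)=S\times\{\pm1\}$, so $2\delta(S)=\delta(G(V))=0$.

For $S=\PSL_n^\epsilon(q)$ we use Lemma~\ref{lemma:linear}. If $m$ is odd then $A_m=B_m$, which settles the case of even $q$. If $n_2\le|T|$, then $T[m]\subset T^{n/m}$ and $T[n/m]\subset T^m$. So $A_m$ and $B_m$ are both isomorphic to $\{\nu\in\Lambda_{n/m}:\det\nu=1\}/T[n/m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Here $q$ is odd. Suppose first that $S$ is symplectic or orthogonal. Write $S=G'/Z(G')$, where $G'$ is the derived subgroup of $G=G(V)$. In the even orthogonal case, $\det V$ is a square and $-1\in G'$.

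Consider a class or character of $G$ which lies over a rational class or character of $S$. Its label satisfies $\Gamma\lambda\subset\{\lambda,\lambda^-\}$. We discard the labels with $\Gamma\lambda=\{\lambda,\lambda^-\}$. We also discard the $\Gamma$-fixed labels all of whose parts are even, which correspond to $\Gamma$-fixed labels of size at most $n/2$. By Wall's classification and Lemma~\ref{lemma:bijection}(1), each label belongs to $e^{O(\sqrt n)}$ classes and characters. By Lemma~\ref{lemma:error}, we have therefore discarded an $n$-negligible number of classes and characters, both of $G$ and of $S$.

Each remaining label is $\Gamma$-fixed, differs from $\lambda^-$, and has an odd part. Let $c\subset G'$ be a class of $G$ with such a label. In the orthogonal case the odd part shows that $\spn$ is nontrivial on $C_{L_1}(u_\lambda)$. So $c$ is a single class of $G'$. Its translates by $Z(G')$ are distinct, and its image in $S$ is rational if and only if $c$ is rational. Likewise, a character $\chi$ with such a label has distinct twists by the characters of $G/G'$. Its restriction to $G'$ is therefore irreducible, and it is rational if and only if $\chi$ is. Thus, up to $n$-negligible errors,
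\[
|\Cl(S)^\Gamma|=\frac{\#\{c\in\Cl(G)^\Gamma:c\subset G'\}}{|Z(G')|},\qquad|\Irr(S)^\Gamma|=\frac{\#\{\chi\in\Irr(G)^\Gamma:Z(G')\subset\ker\chi\}}{[G:G']}.
\]

By Theorem~\ref{thm:isomorphism} we have $|\Cl(G)^\Gamma|=|\Irr(G)^\Gamma|$. So, up to an $n$-negligible error, $\delta(S)$ equals
\[
\tfrac12\alpha(V),\qquad-\tfrac12\beta(V),\qquad-\tfrac14(\beta(V)-\alpha(V))
\]
in the symplectic, odd orthogonal and even orthogonal cases respectively. The three series multiplying $Y^+$ in Lemma~\ref{lemma:signed} satisfy the hypotheses of Lemma~\ref{lemma:main-term}. This is clear for the second. The first is the product of $P(x)/P(x^4)$ and $P(x^2)/P(x^4)$. For the third, $P(x)$ contains the factors $(1-x)^{-1}(1-x^2)^{-1}$, and
\[
\frac{\vartheta(x^2)-\vartheta(x^4)}{1-x^2}=2\sum_{j\ge1}\frac{x^{2j^2}-x^{4j^2}}{1-x^2}
\]
has nonnegative coefficients. This proves the assertion for these groups.

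Now let $S=\PSL_n^\epsilon(q)$ with $n_2>|T|\ge2$, and put $r=n/4$. Only even $m$ contribute in Lemma~\ref{lemma:linear}, so we must describe the $\Gamma$-stable $T$-orbits in $\Lambda_j$ for $1\le j\le2r$. Let $T\nu$ be such an orbit. Let $T_\infty\subset\mu$ be the group of elements of $2$-power order, and let $b$ be the order of the stabilizer of $\nu$ in $T_\infty$. Then $\nu(\zeta)=\nu_1(\zeta^b)$ for a function $\nu_1$ of total size $j/b$ with trivial stabilizer in $T_\infty$.

Inversion carries $\nu_1$ to a translate $z\nu_1$ with $z\in T_\infty$. Choose $y$ with $y^2=z$. Then $\nu_0=y\nu_1$ is invariant under inversion. If $k\in\Gamma$ carries $\nu_0$ to its translate by $z'\in T_\infty$, then applying inversion shows that $z'^2=1$. Hence $\Gamma\nu_0\subset\{\nu_0,\nu_0^-\}$. Conversely, a translate $y'\nu$ with $y'\in T_\infty$ lies in $\Lambda_j$ exactly when $y'^{\,b(q-\epsilon)}=1$. So a given pair $(b,\nu_0)$ arises from at most $b$ orbits $T\nu$.

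The function $\nu_0$ consists of a label of size at most $j/2b$ and two partitions $\nu_0(\pm1)$. By Lemma~\ref{lemma:error}, the number of orbits for which $j/b\le r$, or for which $\nu_0$ is not $\Gamma$-fixed, is $r$-negligible. Each $T$-orbit contains at most $m$ orbits of $T^m$. Therefore the terms with $m>2$ in Lemma~\ref{lemma:linear} are $r$-negligible. In the term $m=2$ we need only consider free orbits $T\nu_0$ with $\nu_0\in\Lambda_{2r}^\Gamma$.

Such an orbit has exactly two $\Gamma$-fixed points, namely $\nu_0$ and $\nu_0^-$. Since $T^{2r}=1$, the determinant is constant on it, with value $\pm1$. The orbit gives one point of $A_2^\Gamma$. It is the union of two $T^2$-orbits, both $\Gamma$-stable. So it gives two points of $B_2^\Gamma$ if $\det\nu_0=1$, and none otherwise. Its contribution to $\delta(S)$ is thus $\det\nu_0$. The members of $\Lambda_{2r}^\Gamma$ in nonfree orbits satisfy $\nu=\nu^-$, and their number is $r$-negligible. Up to an $r$-negligible error, \eqref{eqn:pair} now gives
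\[
2\delta(S)=\sum_{\nu\in\Lambda_{2r}^\Gamma}\det\nu=[y^{2r}]\,P(y)P(-y)Y(y^2)=[x^r]\,\frac{P(x)^2}{P(x^2)^2}\cdot P(x)P(x^2)Y(x).
\]
We conclude by Lemma~\ref{lemma:main-term} with $B(x)=P(x)^2/P(x^2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $G=\Sp_6(7)$ and $S=\PSp_6(7)$. We compute modulo $x^4$. The relevant values of $N$ are as follows.
\[
\begin{array}{c|ccc|cccc|cc}
N&3&4&6&5&8&10&12&9&18\\\hline
\varphi(N)/2&1&1&1&2&2&2&2&3&3\\
\eta(\Phi_N(-1))&+&+&-&+&+&-&+&+&-
\end{array}
\]
Thus $Y=1+3x+13x^2+36x^3$ and $Y_\sigma=1+x+7x^2+8x^3$.

Since $7$ is not a square, a unipotent class is rational exactly when every even block size has even multiplicity. These classes have series $1+x+3x^2+4x^3$, whose square is $1+2x+7x^2+14x^3$. Hence $G$ has
\[
36+2\cdot13+7\cdot3+14=97
\]
rational classes, and as many rational irreducible characters. The series $J(x)=\Theta(x)U(x^2)$ from the proof of Lemma~\ref{lemma:signed} is also $1+2x+7x^2+14x^3$. So $\alpha=8+2\cdot7+7+14=43$, and
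\[
|\Irr(S)^\Gamma|=(97+43)/2=70.
\]

On the other hand $2|\Cl(S)^\Gamma|=97+e$, where $e$ is the number of classes $c$ of $G$ with $\Gamma c=\{c,-c\}$, the case $c=-c$ included. We count these according to their labels.

Suppose that $\lambda=\lambda^-$. Then $\lambda$ is constant on each set $R_M$ from the proof of Lemma~\ref{lemma:error}. Only $M=2,3,4,6$ matter, so these labels have series
\[
P(x)P(x^2)^3=1+x+5x^2+6x^3.
\]
The condition on the core is $u_-=u_+^k$, where $k$ is a nonsquare modulo $7$. These cores have series $U(x^2)=1+3x^2$. We obtain $6+3=9$ classes.

Suppose that $\lambda\ne\lambda^-$, and let $\kappa$ be the associated character. Some $R_M$ with $\varphi(M)\le6$ and $7\nmid M$ has two orbits. By \eqref{eqn:two-orbits}, the conductor of $\kappa$ is $5$, $8$, $12$ or $24$. The label is a $7$-label exactly when $\kappa(7)=1$, which leaves the conductor $8$. For this character $R_4$ and $R_{12}$ have two orbits each, while $R_2$, $R_3$ and $R_6$ have one. The labels in question therefore have series
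\[
P(x)^3P(x^2)^4-P(x)P(x^2)^3=2x+8x^2+28x^3.
\]
Since $\kappa$ is trivial on $\Z_7^\times$, the condition on the core is that $u_+$ and $u_-$ be rational and equal. These cores have series $1+x^2$. We obtain $28+2=30$ classes.

Thus $e=39$ and $|\Cl(S)^\Gamma|=(97+39)/2=68$.
\end{proof}

\begin{remark}
The same calculation gives $10$, $17$ and $24$ for both sides of \eqref{eqn:equality} when $H$ is $\PSp_4(3)\cong\mathrm{PSU}_4(2)$, $\PSp_4(5)$ and $\PSp_6(3)$ respectively. These values agree with those obtained from the character tables in \cite[\S 4]{KP25}.
\end{remark}

\end{document}
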